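\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Predicting Organizational Politics:\\ When Is Bargaining with Costly Recognition Determinate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when stationary equilibrium efforts and payoffs are unique in Baron--Ferejohn bargaining with a contest for the right to propose. With $n$ agents and a quota of $k$ votes, they are unique for all discount factors, concave technologies, convex costs, biases, and headstarts if and only if $k\le (n+3)/2$ or $k=n$. Simple majority and unanimity therefore always give one prediction, while a supermajority may give several. If the contest has the standard Tullock form, uniqueness holds under every voting rule, including weighted voting and rules with vetoes. This carries the theorem of Eraslan and McLennan over to endogenous recognition.

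\begin{description}
\item[Keywords:] Multilateral Bargaining; Costly Recognition; Equilibrium Uniqueness
\item[JEL Classification Codes:] C62; C78; D72.
\end{description}
\end{abstract}

\section{Introduction}

In a legislature, a party, or a firm, the member who drafts the budget usually does well out of it. Members therefore work, lobby, and campaign for that position. What the position is worth depends on the price of the votes needed to pass a budget. The price of a member's vote depends in turn on his own chance of drafting the next one.

The standard model of this interaction is due to Yildirim (2007), who lets a contest select the proposer in each round of the game of Baron and Ferejohn (1989). Fu, Wu, and Zhu (2024) allow general technologies, biases, and headstarts, and ask how an organization should set its rules. To compare two sets of rules, one needs to know what each of them produces. The bargaining game alone has unique stationary payoffs, and the contest alone has a unique equilibrium. For the combined game, Fu, Wu, and Zhu leave uniqueness open except under the dictatorial rule, where no bargaining takes place.

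The difficulty is a feedback loop. Suppose that an agent whom nobody includes in a coalition competes harder. The others are then left out more often, so their votes become cheaper. Cheaper votes raise the value of proposing, which rewards the additional effort. We identify exactly the quotas under which this loop can sustain a second equilibrium, and we give two conditions on the contest that rule it out.

\begin{enumerate}
\item A quota of $k$ out of $n$ votes guarantees unique efforts and payoffs in every environment if and only if $k\le(n+3)/2$ or $k=n$ (Theorem \ref{thm:quota}). Every other quota admits multiple outcomes, even with linear technologies and costs.
\item In a Tullock contest with a common exponent $r\le1$, efforts and payoffs are unique under \emph{every} voting rule (Theorem \ref{thm:tullock}). Marginal costs, biases, and discount factors may differ arbitrarily across agents.
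\item If costs are convex in squared output, efforts and payoffs are unique for all quotas, biases, and headstarts. The exponent two cannot be lowered (Theorem \ref{thm:steep}).
\end{enumerate}

\paragraph{Link to the Literature}
For exogenous recognition, Eraslan (2002) proves that stationary payoffs are unique under quota rules. Kalandrakis (2015) computes these payoffs, and Eraslan (2016) allows risk aversion. Eraslan and McLennan (2013) use the fixed point index to cover arbitrary winning coalitions. Evdokimov (2026) obtains both uniqueness results and counterexamples when the surplus depends on the coalition. In all of these papers recognition probabilities are fixed, so the loop above is absent.

For contests with a fixed prize, uniqueness is due to Szidarovszky and Okuguchi (1997); see also Cornes and Hartley (2005). We borrow their device of treating impact as the choice variable. Esteban and Ray (1999) obtain uniqueness from a curvature condition on costs when losers care who wins. Their stakes are exogenous, whereas ours are equilibrium objects.

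Closest to this paper are Yildirim (2007) and Fu, Wu, and Zhu (2024). Yildirim studies unanimity and identical agents in detail, and we claim no novelty for those cases or for $k=1$. From Fu, Wu, and Zhu we take the model and the description of a quota equilibrium by three aggregates. Ali (2015) studies recognition by an all-pay auction, which lies outside our class of contests. Our proofs compare two equilibria directly. The proof of Theorem \ref{thm:tullock} evaluates the choices of each equilibrium at the prices of the other and adds the resulting inequalities, in the spirit of Rosen (1965). The new ingredient there is a set of weights built from the ratios of the two payoff vectors.

\smallskip
Section \ref{sec:model} describes the game, and Section \ref{sec:eq} gives its equilibrium conditions. Section \ref{sec:unique} presents an example of multiplicity and the main results. Section \ref{sec:end} concludes. Appendix A contains the proofs, and Appendix B constructs the counterexamples.

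\section{Model Setup}\label{sec:model}

Agents $i\in\N=\{1,\dots,n\}$, $n\ge2$, share a surplus of size one. In each period they choose efforts simultaneously, one of them is recognized and proposes a division into nonnegative shares, and the others vote. Approval ends the game. Rejection starts a new period.

\paragraph{Recognition Mechanism}
Effort $x_i\ge0$ costs $c_i(x_i)$ and produces the \emph{impact}
\[
y_i=\alpha_if_i(x_i)+\beta_i,
\]
where $\alpha_i\ge0$ is a bias and $\beta_i\ge0$ is a headstart. Write $Y=\sum_jy_j$. Agent $i$ is recognized with probability $p_i=y_i/Y$, or $1/n$ if $Y=0$. We maintain the following assumption throughout.

\begin{assumption}\label{as:basic}
The functions $f_i$ and $c_i$ are continuous and strictly increasing on $[0,\infty)$ and vanish at zero. Each $f_i$ is concave and each $c_i$ is convex. At least two agents have $\alpha_i+\beta_i>0$.
\end{assumption}

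\paragraph{Voting Rule}
For each $i$, a voting rule specifies a nonempty family $\mathcal W_i$ of subsets of $\N\setminus\{i\}$, closed under taking supersets. A proposal by $i$ passes if the set of other agents who accept it belongs to $\mathcal W_i$. This covers weighted voting, vetoes, multiple chambers, and requirements that depend on the proposer. Under the \emph{$k$-majority rule}, $1\le k\le n$, the family $\mathcal W_i$ consists of the sets with at least $k-1$ members.

\paragraph{Payoffs and Solution Concept}
Agent $i$ maximizes his expected share net of effort costs, all discounted by $\delta_i\in(0,1)$. An \emph{equilibrium} is a subgame perfect equilibrium in stationary strategies in which agents vote as if pivotal. Stationarity means that efforts are the same in every period, that the lottery over proposals depends only on the proposer, and that votes depend only on the proposer and the proposal. We take efforts to be deterministic; the proof of Lemma \ref{lem:char} shows that this loses nothing.

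The \emph{outcome} of an equilibrium is the triple $(x,p,v)$ of efforts, recognition probabilities, and expected payoffs. Uniqueness always refers to outcomes. Lotteries over equally cheap coalitions are indeterminate already under exogenous recognition.

\section{Equilibrium Existence and Characterization}\label{sec:eq}

Let $C_i(z)$ be the least cost of an impact of at least $z$, with $C_i(z)=\infty$ if $z$ is unattainable. This function is convex on $\mathbb R$ and zero for $z\le\beta_i$. It is strictly increasing on $[\beta_i,\infty)$ wherever it is finite. We write $\partial C_i$ for its subdifferential and abbreviate $C_i(y_i)$ to $C_i$.

The \emph{price} of agent $j$'s vote is $q_j=\delta_jv_j$. Let $\psi_{ij}$ be the probability that proposer $i$ buys this vote, and set
\[
w_i=\sum_{j\ne i}\psi_{ij}q_j,\qquad \mu_i=\sum_{j\ne i}p_j\psi_{ji}.
\]
Thus $w_i$ is what $i$ spends on votes, and $\mu_i$ is the probability that he sells his own.

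\begin{lemma}\label{lem:char}
A triple $(x,v,\psi)$ arises in an equilibrium if and only if $Y>0$, $v\ge0$, and the following hold for each $i$. The vector $(\psi_{ij})_{j\neq i}$ comes from a lottery over the cheapest members of $\mathcal W_i$, we have $c_i(x_i)=C_i$, and
\begin{align}
v_i&=p_i(1-w_i)+\mu_iq_i-C_i,\label{value}\\
A_i&:=\frac{1-w_i-v_i-C_i}{Y}\in\partial C_i(y_i).\label{foc}
\end{align}
In that case $\sum_i(v_i+C_i)=1$, and $v_i>0$ if and only if $p_i>0$.
\end{lemma}

The number $A_i$ is agent $i$'s marginal benefit of impact. The next result is stated for $k$-majority rules by Fu, Wu, and Zhu (2024, Theorem 1).

\begin{theorem}\label{thm:exist}
An equilibrium exists under every voting rule.
\end{theorem}

Under the $k$-majority rule we may assume that each proposer buys exactly $k-1$ votes, since any further votes he buys are free. Let $D$ be the $k$-th lowest price, and let $L>0$ be one minus the sum of the $k$ lowest prices. These are $V^\Delta$ and $V_L$ in Fu, Wu, and Zhu (2024). Define
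\[
m=n-k,\quad H=L+D,\quad g_i=\min\{q_i,D\},\quad e_i=1-p_i-\mu_i,\quad \tau_i=\frac{1-\delta_i}{\delta_i}.
\]
Here $H$ is what a proposer with $q_i\ge D$ keeps, and $e_i\in[0,1-p_i]$ is the probability that $i$ is excluded. The following lemma restates their characterization in the form we need.

\begin{lemma}\label{lem:quota}
In an equilibrium under the $k$-majority rule, $e_i=0$ if $q_i<D$, and $\mu_i=0$ if $q_i>D$. Moreover,
\begin{gather}
\sum_i\mu_i=k-1,\qquad \sum_ie_i=m,\qquad L+\sum_ig_i-mD=1,\label{sums}\\
YA_i=(1-p_i)L+e_iD,\label{benefit}\\
p_iL-C_i\ge\tau_ig_i+e_iD,\quad\text{with equality if }q_i\le D.\label{rent}
\end{gather}
\end{lemma}

\section{Uniqueness and Organizational Rules}\label{sec:unique}

We begin by showing how the voting rule and the recognition mechanism can combine to produce several outcomes. We then state the main results.

\subsection{Role of the Voting Rule}

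\begin{example}\label{ex}
Let $n=12$, $k=11$, and $f_i(x)=c_i(x)=x$ for all $i$. There is a chair with $(\delta_i,\beta_i)=(\frac1{101},\frac{89}{90})$, ten backbenchers with $(\delta_i,\beta_i)=(\frac{1000}{1001},\frac1{900})$, and an outsider with $(\delta_i,\beta_i)=(\frac{1000}{1001},\frac19)$. The outsider's bias is approximately $2.145$ (Appendix B gives its exact value), and all other biases equal one. Table \ref{tab} reports two equilibria. In both, the chair and the backbenchers exert no effort.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{l||c|c}
\hline\hline
 & Equilibrium I & Equilibrium II\\ \hline
Outsider's effort & 0 & 0.0647\\
Outsider's recognition probability & 0.1000 & 0.2000\\
Price $D$ of a backbencher's vote & 0.0474 & 0.0296\\
Outsider's prize $H$ & 0.5688 & 0.7283\\
Outsider's payoff & 0.0569 & 0.0809\\
Chair's payoff & 0.4687 & 0.5583\\ \hline
\end{tabular}
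\caption{Two Outcomes in Example \ref{ex}.}\label{tab}
\end{table}

A backbencher risks exclusion only when the outsider proposes. In Equilibrium II this risk is twice as large, so the backbenchers accept much less. The outsider saves on nine of their votes at once, and the saving makes his effort worthwhile.

Every case of multiplicity under a quota follows this pattern: more competition goes with a cheaper marginal vote and a larger prize.

\begin{proposition}\label{prop}
Suppose that a game with the $k$-majority rule has two distinct equilibrium outcomes. Then $k<n$. Marking one of them, suitably chosen, with hats, we have $\hat Y>Y$, $\hat L>L$, $\hat D<D$, and
\begin{equation}\label{sandwich}
(n-k+1)(D-\hat D)\;<\;\hat H-H\;\le\;(k-2)(D-\hat D).
\end{equation}
\end{proposition}

The upper bound in \eqref{sandwich} limits how much cheaper votes can add to the prize. The lower bound says how much the prize must rise before the expensive agents compete hard enough to make votes that cheap. The two bounds are compatible only if $2k>n+3$.

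\subsection{Role of the Recognition Mechanism}

In Example \ref{ex}, a larger prize draws effort from the outsider alone, because the others rest on their headstarts. The size of the prize therefore changes who proposes. In the standard Tullock contest, by contrast, scaling all stakes by the same factor leaves the recognition probabilities unchanged. The next assumption describes this case.

\begin{assumption}\label{as:tullock}
For each $i$, $\alpha_i>0$, $\beta_i=0$, and $c_i$ is a positive multiple of $f_i^{\,\gamma}$. The exponent $\gamma\ge1$ is common to all agents.
\end{assumption}

Taking $\gamma=1/r$ gives the success function $p_i=\alpha_ix_i^r/\sum_j\alpha_jx_j^r$, $0<r\le1$, with arbitrary linear costs. Even here, stakes need not move in proportion across agents. A loser's payoff depends on who wins, and coalitions change with prices.

\subsection{Main Results}

Our first main result says exactly which quotas guarantee a single prediction.

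\begin{theorem}\label{thm:quota}
Fix $n$ and $k$. Every game with $n$ agents and the $k$-majority rule has a unique equilibrium outcome if and only if
\[
k\le\frac{n+3}{2}\qquad\text{or}\qquad k=n.
\]
For every other pair $(n,k)$, some game with $f_i(x)=c_i(x)=x$ for all $i$ has two equilibria that differ in efforts, recognition probabilities, and payoffs.
\end{theorem}

Hence the outcome is always unique under simple majority, and under every quota when $n\le5$. The smallest case of multiplicity is five votes out of six. A two-thirds requirement admits multiplicity for every $n\ge10$.

Our second main result places no restriction on the voting rule.

\begin{theorem}\label{thm:tullock}
Under Assumption \ref{as:tullock}, the equilibrium outcome is unique for every voting rule and all discount factors.
\end{theorem}

At $r=0$, the Tullock success function becomes the fixed lottery $p_i=\alpha_i/\sum_j\alpha_j$, for which Eraslan and McLennan (2013) prove uniqueness. Theorem \ref{thm:tullock} shows that their conclusion holds for all $r\in(0,1]$ as well. By Example \ref{ex}, it fails once headstarts are allowed.

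\subsection{Extensions and Implications}

\subsubsection{Further Analysis}

Headstarts are harmless under every quota if effort responds weakly enough to the prize.

\begin{theorem}\label{thm:steep}
Suppose that $c_i(x)=\varphi_i(f_i(x)^2)$ for each $i$, with $\varphi_i$ convex and increasing. Then the equilibrium outcome is unique under every $k$-majority rule, for all biases, headstarts, and discount factors. In contrast, for each $\gamma\in[1,2)$, some $k$-majority game with $f_i(x)=x$ and $c_i(x)=x^\gamma$ for all $i$ has several equilibrium outcomes.
\end{theorem}

Setting all biases to zero in the first part recovers the uniqueness theorem of Eraslan (2002).

\subsubsection{Implications}

Fu, Wu, and Zhu (2024) show that a designer who controls both the quota and the contest can attain her optimum with $k=1$. Many designers inherit their voting rule from a charter and control only the contest. Our results tell them when that choice can be evaluated without selecting among equilibria. Under simple majority, this is so for all biases and headstarts. Under any other rule, it is so for all positive biases in a Tullock contest. Under a large supermajority, headstarts can make the same rules produce either positive effort or none. All three numerical examples in Fu, Wu, and Zhu lie in the uniqueness region of Theorem \ref{thm:quota}, so the comparisons they report do not depend on a selection.

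\section{Concluding Remarks}\label{sec:end}

Competition for proposal power can destroy the uniqueness of stationary bargaining outcomes. Among quota rules it can do so exactly when $(n+3)/2<k<n$, and in a standard Tullock contest it cannot do so under any voting rule. Two cases remain open. We have not classified the voting rules other than quotas that guarantee uniqueness for all concave technologies, and we have not treated increasing returns to effort.

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Ali, S. N. (2015). Recognition for sale. \emph{Journal of Economic Theory} 155, 16--29.
\item Baron, D. P., and J. A. Ferejohn (1989). Bargaining in legislatures. \emph{American Political Science Review} 83, 1181--1206.
\item Cornes, R., and R. Hartley (2005). Asymmetric contests with general technologies. \emph{Economic Theory} 26, 923--946.
\item Eraslan, H. (2002). Uniqueness of stationary equilibrium payoffs in the Baron--Ferejohn model. \emph{Journal of Economic Theory} 103, 11--30.
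\item Eraslan, H. (2016). Uniqueness of stationary equilibrium payoffs in the Baron--Ferejohn model with risk-averse players. \emph{International Journal of Economic Theory} 12, 29--40.
\item Eraslan, H., and A. McLennan (2013). Uniqueness of stationary equilibrium payoffs in coalitional bargaining. \emph{Journal of Economic Theory} 148, 2195--2222.
\item Esteban, J., and D. Ray (1999). Conflict and distribution. \emph{Journal of Economic Theory} 87, 379--415.
\item Evdokimov, K. S. (2026). Multiplicity and uniqueness of stationary expected payoffs in coalitional bargaining. arXiv:2611.00542.
\item Fu, Q., Z. Wu, and Y. Zhu (2024). Orchestrating organizational politics: Baron and Ferejohn meet Tullock. arXiv:2411.08419.
\item Kalandrakis, T. (2015). Computation of equilibrium values in the Baron and Ferejohn bargaining model. \emph{Games and Economic Behavior} 94, 29--38.
\item Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica} 33, 520--534.
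\item Szidarovszky, F., and K. Okuguchi (1997). On the existence and uniqueness of pure Nash equilibrium in rent-seeking games. \emph{Games and Economic Behavior} 18, 135--140.
\item Yildirim, H. (2007). Proposal power and majority rule in multilateral bargaining with costly recognition. \emph{Journal of Economic Theory} 136, 167--196.
\end{description}

\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma \ref{lem:char}}

Let $\bar\delta=\max_i\delta_i$. In an equilibrium $v\ge0$, because zero effort guarantees a nonnegative payoff, and $\sum_iv_i\le1$. Hence $\sum_iq_i\le\bar\delta<1$.

Let $w_i$ be the price of a cheapest coalition for $i$. By overpaying slightly, proposer $i$ can secure any amount below $1-w_i$. A proposal that passes with positive probability leaves him at most $1-w_i$, and rejection gives him $q_i<1-w_i$. So, almost surely, his proposal passes, pays the members of a cheapest coalition their prices, and pays the other responders nothing.

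Put $d_{ij}=1-w_i-\psi_{ji}q_i\ge1-\bar\delta$. As long as total impact is positive, agent $i$'s payoff from impact $z$ is
\begin{equation}\label{stage}
1-w_i-\frac{\sum_{j\ne i}y_jd_{ij}}{z+\sum_{j\ne i}y_j}-C_i(z).
\end{equation}
We cannot have $Y=0$, since an agent with $\alpha_i>0$ would then obtain a discrete gain from an arbitrarily small effort. An agent with $\alpha_i=0$ exerts no effort, so $c_i(x_i)=C_i$ for all $i$. Evaluating \eqref{stage} at $y_i$ gives \eqref{value}. Before costs, \eqref{stage} is concave and nondecreasing in $z$, and its derivative at $y_i$ is $\sum_{j\neq i}p_jd_{ij}/Y=A_i$. Thus $y_i$ is optimal if and only if \eqref{foc} holds.

Conversely, assume the stated conditions. Summing \eqref{value} and using $\sum_ip_iw_i=\sum_i\mu_iq_i$ gives $\sum_i(v_i+C_i)=1$, so again $\sum_iq_i\le\bar\delta$. Let agents exert $x$, propose according to $\psi$, and accept exactly the offers that are at least their price. By the preceding arguments no one-shot deviation is profitable, so this is an equilibrium.

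If $p_i=0$, then \eqref{value} reads $v_i=\mu_i\delta_iv_i$, so $v_i=0$. If $p_i>0$, convexity gives $C_i\le A_iy_i=p_i(1-w_i-v_i-C_i)$. Then \eqref{value} yields $v_i\ge p_i(v_i+C_i)\ge p_i^2(1-w_i)>0$.

Finally, suppose that efforts may be random. The analysis of proposals is unchanged. If $\alpha_i>0$ and the rivals of $i$ have positive impact with positive probability, his expected payoff is strictly concave in his impact. Otherwise no positive effort is optimal for him. In neither case does he randomize. \qed

\subsection*{Proof of Theorem \ref{thm:exist}}

First add $\varepsilon>0$ to every headstart. Restrict efforts to those with $c_i(x_i)\le1$, since larger efforts do worse than zero effort. Restrict $v$ to the set $\{v\ge0:\sum_iv_i\le1\}$. Given efforts, values, and lotteries over coalitions, assign to each agent
\begin{itemize}\setlength{\itemsep}{0pt}
\item his optimal efforts, with $w_i$ computed from the given lottery;
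\item all lotteries over his cheapest coalitions;
\item the value $\max\{0,\;p_i(1-w_i)+\mu_iq_i-c_i(x_i)\}$.
\end{itemize}
The new values sum to at most one. Since $d_{ij}>0$, payoffs are concave in own effort. The correspondence therefore has nonempty convex values and a closed graph, and Kakutani's theorem gives a fixed point. At the fixed point the truncation at zero has no effect, because zero effort earns a nonnegative payoff. We thus have an equilibrium of the perturbed game.

Let $\varepsilon\to0$ along a sequence on which these equilibria converge. Suppose that $Y\to0$. Then all original headstarts are zero, and along a subsequence some agent with $\alpha_i>0$ has $p_i\le1/2$. By \eqref{stage} he earns at most $1-w_i-(1-\bar\delta)/2$. A small fixed effort $x>0$ would earn $1-w_i-c_i(x)-o(1)$, which is more. Hence $Y>0$ in the limit.

Equation \eqref{value} and the optimality of coalitions pass to the limit. So does the unprofitability of every effort deviation that leaves total impact positive. Any other deviation would have to come from an agent with $p_i=1$, $\beta_i=0$, and $x_i>0$. There is no such agent, since he would gain by halving his effort. The limit is therefore an equilibrium. \qed

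\subsection*{Proof of Lemma \ref{lem:quota}}

At most $k-1$ agents have a price below $D$, and at least $k$ have a price of at most $D$. A cheapest set of $k-1$ responders thus contains every responder priced below $D$ and none priced above $D$. This gives the first claim and $1-w_i=L+g_i$. The identities \eqref{sums} follow by counting and from the definition of $L$.

We also have $\mu_iq_i=\mu_ig_i$ and $e_ig_i=e_iD$. So \eqref{value} becomes
\begin{equation}\label{value2}
v_i=p_iL-C_i+g_i-e_iD.
\end{equation}
Substituting this into \eqref{foc} gives \eqref{benefit}. Since $v_i-g_i=\tau_iq_i+(q_i-g_i)$, it also gives \eqref{rent}. \qed

\subsection*{Proof of Proposition \ref{prop}}

We first record four facts. Let $\Phi_i=\max\{(1-p_i)L,\;L-C_i-\tau_iD\}$. By \eqref{benefit} and \eqref{rent},
\begin{equation}\label{upper}
YA_i\le L-C_i-\tau_ig_i\quad\text{and}\quad YA_i\le\Phi_i,\qquad\text{both with equality if }q_i\le D.
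\end{equation}
In particular $A_i\le L/Y$, so the subgradient inequality gives
\begin{equation}\label{lower}
p_iL-C_i\ge Lz/Y-C_i(z)\qquad\text{for all }z\le y_i.
\end{equation}
Next,
\begin{equation}\label{included}
1-e_i\ge D/H.
\end{equation}
This is clear if $q_i<D$. Otherwise \eqref{value2} and $p_i\le1-e_i$ give $D\le v_i\le(1-e_i)H$. Last, for any two equilibria, convexity of $C_i$ gives
\begin{equation}\label{mono}
\hat y_i>y_i\quad\Longrightarrow\quad \hat A_i\ge A_i\ \text{ and }\ \hat A_i>0.
\end{equation}

Label the two equilibria so that $\hat L\ge L$, and write
\[
\Lambda=\hat L/L\ge1,\qquad T=\hat Y/Y,\qquad \Delta=D/L,\qquad\hat\Delta=\hat D/\hat L.
\]

\paragraph{Step I: $T\le\Lambda$.}
Suppose that $T>\Lambda$. We use repeatedly that $C_i(Tz)\ge TC_i(z)\ge\Lambda C_i(z)$ for $z\geq0$.

\emph{Case 1: $\hat\Delta>\Delta$.} Here $D>0$, since $D=0$ would imply $L=1$, hence $\hat L=1$ and $\hat D=0$. We compare $\hat\mu_i$ with $\mu_i$.

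Take $i$ with $q_i\le D$ and $p_i>0$. If $\hat p_i\ge p_i$, then $\hat y_i\ge Ty_i>y_i$ and $\hat C_i\ge\Lambda C_i$. By \eqref{upper},
\[
\hat Y\hat A_i\le\hat\Phi_i\le\Lambda\Phi_i=\Lambda YA_i.
\]
Thus $\hat A_i\le(\Lambda/T)A_i$, contrary to \eqref{mono}. So $\hat p_i<p_i$. If $\hat e_i>0$, then $\hat g_i=\hat D$, and \eqref{rent} and \eqref{lower} give
\[
(\tau_i+\hat e_i)\hat D\le\hat p_i\hat L-\hat C_i\le\Lambda\big(\hat p_iL-C_i(Y\hat p_i)\big)\le\Lambda(p_iL-C_i)\le\Lambda(\tau_i+e_i)D.
\]
As $\hat D>\Lambda D$, we get $\hat e_i\le e_i$, which is also true if $\hat e_i=0$. Hence $\hat\mu_i>\mu_i$. This applies to at least one agent, namely one with $q_i=D$.

Take $i$ with $p_i=0$. Then $q_i=0<D$, so $A_i=L/Y>\hat L/\hat Y\ge\hat A_i$. By \eqref{mono}, $\hat p_i=0$. Hence $\hat q_i=0<\hat D$ and $\hat\mu_i=1\geq\mu_i$.

All remaining agents have $q_i>D$ and $\mu_i=0$. Therefore $\sum_i\hat\mu_i>\sum_i\mu_i$, contrary to \eqref{sums}.

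\emph{Case 2: $\hat\Delta\le\Delta$.} We claim that
\begin{equation}\label{case2}
\hat p_i-\Delta\hat e_i\le p_i-\Delta e_i,\qquad\text{strictly if }\hat y_i>y_i.
\end{equation}
If $\hat y_i>y_i$, then \eqref{mono} and $T>\Lambda$ give $\hat Y\hat A_i/\hat L>YA_i/L$. By \eqref{benefit} this says $\hat p_i-\hat\Delta\hat e_i<p_i-\Delta e_i$, and \eqref{case2} follows.

If $\hat y_i\le y_i$, then $\hat p_i\le p_i$, so we need only consider $\hat e_i<e_i$. Then $e_i>0$, which implies $g_i=D$. Also $\hat\mu_i>\mu_i\ge0$, which implies $\hat q_i\le\hat D$. By \eqref{rent},
\[
\hat p_i-\Delta\hat e_i\le\hat p_i-\hat\Delta\hat e_i=\frac{\hat C_i+\tau_i\hat g_i}{\hat L}\le\frac{C_i}{L}+\tau_i\Delta\le p_i-\Delta e_i.
\]
This proves \eqref{case2}. Since $T>1$, some agent has $\hat y_i>y_i$. But both sides of \eqref{case2} sum to $1-\Delta m$, a contradiction.

\paragraph{Step II: $\hat D<D$ and $k<n$.}
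We first show that
\begin{equation}\label{cheap}
\hat q_i\le\hat D\ \text{ and }\ \hat e_i=0\quad\Longrightarrow\quad\hat g_i\ge g_i.
\end{equation}
Suppose instead that $\hat g_i<g_i$. If $\hat y_i<y_i$, then \eqref{upper} and Step I give
\[
\hat Y\hat A_i=\hat L-\hat C_i-\tau_i\hat g_i>\Lambda(L-C_i-\tau_ig_i)\ge\Lambda YA_i\ge\hat YA_i,
\]
contrary to \eqref{mono} with the equilibria interchanged. So $\hat y_i\ge y_i$. Applying \eqref{lower} to the second equilibrium at $z=y_i$ gives
\[
\tau_i\hat g_i=\hat p_i\hat L-\hat C_i\ge(\Lambda/T)p_iL-C_i\ge\tau_ig_i,
\]
again a contradiction. This proves \eqref{cheap}. It follows that
\begin{equation}\label{capped}
\hat g_i\ge\min\{g_i,\hat D\}\qquad\text{for all }i.
\end{equation}

Suppose that $\hat D\ge D$. Then $\hat g_i\ge g_i$ for all $i$. At least $m+1$ agents have $\hat g_i=\hat D$, and for them $\hat g_i-g_i\ge\hat D-D$. The last identity in \eqref{sums} gives $0\ge(\hat L-L)+(\hat D-D)$. Hence $\hat L=L$ and $\hat D=D$. Step I now applies in both directions, so $\hat Y=Y$.

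These three aggregates determine the outcome. Indeed, \eqref{benefit} and \eqref{upper} give $YA_i=\min\{\Phi_i,(1-p_i)H\}$. For fixed $(Y,L,D)$, the right side strictly decreases in $y_i\ge\beta_i$. So \eqref{mono} forces $\hat y_i=y_i$, and then $\hat A_i=A_i$ and $\hat x_i=x_i$. By \eqref{foc},
\[
v_i-\min\{\delta_iv_i,D\}=L-C_i-YA_i.
\]
The left side strictly increases in $v_i$, so $\hat v_i=v_i$.

Since the outcomes are distinct, we conclude that $\hat D<D$. If $k=n$, then \eqref{cheap} applies to every agent and gives $\hat D\ge D$. Hence $k<n$, that is, $m\ge1$.

\paragraph{Step III: The expensive agents gain recognition.}
Let $J=\{i:\hat q_i>\hat D\}$, $K=m-|J|\ge0$, and $T_+=\max\{T,1\}\le\Lambda$. We claim that
\begin{equation}\label{outsideJ}
\hat p_i\ge p_i/T_+\quad\text{and}\quad\hat p_i\hat L-\hat C_i\ge(\Lambda/T_+)p_iL-C_i\qquad\text{for }i\notin J.
\end{equation}
If the first inequality failed, then $\hat p_i<p_i$ and $\hat y_i<y_i$. Using $\hat D<D$, we would get $\hat Y\hat A_i=\hat\Phi_i>\Lambda\Phi_i\ge\hat YA_i$, contrary to \eqref{mono}. The second inequality follows from \eqref{lower} for the second equilibrium at $z=\hat Yp_i/T_+$, since $z\le\min\{y_i,\hat y_i\}$.

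If $\hat D=0$, then at least $k$ agents outside $J$ have $\hat p_i=0$. By \eqref{outsideJ} they have $p_i=0$, so $D=0$, contrary to Step II. We may therefore define
\[
\Gamma=\Lambda D/\hat D>\Lambda,\qquad G=\Gamma/T_+>1,\qquad\omega=D/H\in(0,1).
\]
For $i\notin J$ with $e_i>0$, \eqref{rent} and \eqref{outsideJ} give
\[
(\tau_i+\hat e_i)\hat D\ge\hat p_i\hat L-\hat C_i\ge(\Lambda/T_+)(p_iL-C_i)\ge(\Lambda/T_+)(\tau_i+e_i)D.
\]
Hence $\hat e_i\ge Ge_i$ for all $i\notin J$. Set
\[
P=\sum_{i\in J}p_i,\qquad\hat P=\sum_{i\in J}\hat p_i,\qquad M=\sum_{i\in J}(1-e_i).
\]
Then $M\ge P$, and $M\ge|J|\omega$ by \eqref{included}. Since $\hat e_i=1-\hat p_i$ on $J$, \eqref{sums} gives $\sum_{i\notin J}\hat e_i=K+\hat P$ and $\sum_{i\notin J}e_i=K+M$. Therefore
\begin{equation}\label{gain}
\hat P-M\ge(G-1)(K+M),\qquad\text{where }K+M\ge m\omega+K(1-\omega)>0.
\end{equation}
In particular $\hat P>M\ge P$. Summing the first inequality in \eqref{outsideJ} gives $1-\hat P\ge(1-P)/T_+$, which forces $T_+>1$. So $T=T_+>1$. This proves $\hat Y>Y$ and $\hat L>L$, and we have
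\begin{equation}\label{dilute}
1-\hat P\ge(1-P)/T\ge(1-M)/T.
\end{equation}

As $\hat P>M$, some $i\in J$ has $\hat p_i>1-e_i$. Any such agent has $\hat y_i>y_i$, so \eqref{benefit} and \eqref{mono} give
\begin{equation}\label{insideJ}
(1-\hat p_i)\hat H/\hat Y=\hat A_i\ge A_i\ge e_iH/Y.
\end{equation}
Since $1-\hat p_i<e_i$, this implies
\begin{equation}\label{prize}
\hat H>TH.
\end{equation}
Now $1-\hat p_i\ge e_iTH/\hat H$ holds for every $i\in J$. It follows from \eqref{insideJ} if $\hat p_i>1-e_i$, and from \eqref{prize} otherwise. Summing over $J$,
\begin{equation}\label{response}
\hat P-M\le(|J|-M)\Big(1-\frac{TH}{\hat H}\Big)\le m(1-\omega)\Big(1-\frac{TH}{\hat H}\Big).
\end{equation}

\paragraph{Step IV: The upper bound in \eqref{sandwich}.}
We claim that $\hat g_i\ge g_i$ for at least one agent. Suppose not. By \eqref{cheap}, every $i\notin J$ then has $\hat e_i>0$, so $\hat q_i=\hat D<g_i$. For these agents, \eqref{rent} and \eqref{outsideJ} give
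\[
\hat e_i\hat D\ge(\Lambda/T)p_iL-C_i-\tau_i\hat D\ge(\Lambda/T-1)p_iL+e_i\hat D.
\]
Sum over $i\notin J$ and use \eqref{dilute}:
\[
(\Lambda/T-1)(1-P)L\le(\hat P-M)\hat D\le(\hat P-P)\hat D\le(1-P)(1-1/T)\hat D.
\]
As $P<1$, this yields $\hat H\le T(L+\hat D)<TH$, contrary to \eqref{prize}. The claim follows.

By \eqref{capped}, each of the other $n-1$ agents has $\hat g_i-g_i\ge-(D-\hat D)$. The last identity in \eqref{sums} then gives
\[
\hat L-L\le(n-1-m)(D-\hat D)=(k-1)(D-\hat D).
\]
Subtracting $D-\hat D$ from both sides gives the upper bound.

\paragraph{Step V: The lower bound in \eqref{sandwich}.}
Note that $\omega/(1-\omega)=\Delta$. From \eqref{gain} and \eqref{response} we get $1-TH/\hat H\ge(G-1)\Delta$. Since $\hat H>TL$, it follows that $\hat H-TH\ge(\Gamma-T)D$. Equivalently,
\begin{equation}\label{Hbound}
\hat H-H\ge(T-1)L+(\Gamma-1)D.
\end{equation}
From \eqref{gain} and \eqref{dilute} we get $(G-1)(K+M)\le(1-M)(1-1/T)$, which rearranges to $(\Gamma-1)(K+M)\le(T-1)(1+K)$. The bound on $K+M$ in \eqref{gain} now gives
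\[
T-1\ge(\Gamma-1)\min\{m\omega,\,1-\omega\}.
\]
Substitute this into \eqref{Hbound} and use $D\ge\omega L$:
\[
\hat H-H\ge(\Gamma-1)L\,\min\{(m+1)\omega,\,1\}.
\]
Since $\hat H-H<\hat L-L<(\Gamma-1)L$, the minimum cannot equal one. Hence
\[
\hat H-H\ge(m+1)(\Gamma-1)\omega L.
\]
On the other hand, $\hat D/\hat H=\Delta/(\Gamma+\Delta)$ and $\hat H>H$, so
\[
D-\hat D<D-\frac{\Delta H}{\Gamma+\Delta}=\frac{(\Gamma-1)D}{\Gamma+\Delta}<(\Gamma-1)\omega L.
\]
The last two displays give $\hat H-H>(m+1)(D-\hat D)$. \qed

\subsection*{Proof of Theorem \ref{thm:quota}}

An equilibrium exists by Theorem \ref{thm:exist}. If there are two distinct outcomes, Proposition \ref{prop} gives $k<n$ and $n-k+1<k-2$, that is, $(n+3)/2<k<n$. For each such pair $(n,k)$, Appendix B constructs a game with the stated properties. \qed

\subsection*{Proof of Theorem \ref{thm:tullock}}

Under Assumption \ref{as:tullock}, $C_i(z)=\kappa_iz^\gamma$ for $z\ge0$, with $\kappa_i>0$. Recall that $YA_i=\sum_{j\ne i}p_jd_{ij}$, which is zero exactly when $p_i=1$. So \eqref{foc} implies $p_i<1$ for all $i$, and also $p_i>0$ if $\gamma>1$.

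Given an equilibrium, define
\[
u_i=\frac{v_i}{Y^\gamma},\quad E_i=\frac{C_i}{Y^\gamma}=\kappa_ip_i^\gamma,\quad E=\sum_iE_i,\quad a_{ij}=1-\delta_j\psi_{ij}>0\quad(j\ne i).
\]
Set $a_{ii}=0$ and $b_j=\sum_ip_ia_{ij}>0$. Since $\sum_j(v_j+C_j)=1$, we have
\[
YA_i=Y^\gamma\Big(\sum_ja_{ij}u_j+E-E_i\Big).
\]
Condition \eqref{foc} therefore gives, with $0^0=1$,
\begin{equation}\label{row}
\sum_ja_{ij}u_j+E\le(\gamma+p_i)\kappa_ip_i^{\gamma-1},\qquad\text{with equality if }p_i>0.
\end{equation}
Substituting $1-w_j=v_j+C_j+YA_j$ and $y_jA_j=\gamma C_j$ into \eqref{value} gives
\begin{equation}\label{column}
b_ju_j=(\gamma-1+p_j)E_j.
\end{equation}

Take a second equilibrium, marked with hats. A cheapest coalition for $i$ maximizes $\sum_ja_{ij}u_j$. Hence
\begin{equation}\label{cross}
\sum_j\hat a_{ij}u_j\le\sum_ja_{ij}u_j\qquad\text{and}\qquad\sum_ja_{ij}\hat u_j\le\sum_j\hat a_{ij}\hat u_j.
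\end{equation}
This is our only use of the voting rule. It suffices to prove $(\hat p,\hat u)=(p,u)$, because $Y^{-\gamma}=\sum_iu_i+E$ then determines $Y$, the efforts, and the payoffs.

\paragraph{Case I: $\gamma>1$.}
Define the positive numbers
\[
z_i=\hat p_i/p_i,\qquad t_i=(\hat u_i/u_i)^{1/\gamma},\qquad\zeta_i=z_i/t_i.
\]
Multiply the first inequality in \eqref{cross} by $\hat p_i$ and sum over $i$. By \eqref{column} and \eqref{row}, the result is
\begin{equation}\label{first}
\sum_iE_i(\gamma-1+p_iz_i)\zeta_i^\gamma\le\sum_iE_i\big[(\gamma+p_i)z_i-1\big].
\end{equation}
The second inequality in \eqref{cross}, combined with \eqref{row} for the second equilibrium, gives
\begin{equation}\label{pre}
\sum_jp_ia_{ij}u_j\,t_j^\gamma+\sum_jp_iE_j\,z_j^\gamma\le E_i(\gamma+p_iz_i)z_i^{\gamma-1}.
\end{equation}
Strict convexity of $s\mapsto s^\gamma$ implies that, for $s>0$,
\begin{equation}\label{tangent}
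s^\gamma t_i^{1-\gamma}\ge\gamma s-(\gamma-1)t_i,\qquad\text{with equality only if }s=t_i.
\end{equation}
Multiply \eqref{pre} by $t_i^{1-\gamma}$, apply \eqref{tangent} with $s=t_j$ and $s=z_j$, and sum over $i$. By \eqref{column} and \eqref{row}, the left side is then at least
\[
\gamma\sum_j(\gamma-1+p_j)E_jt_j+\gamma\sum_jE_jz_j-(\gamma-1)\sum_i(\gamma+p_i)E_it_i=\sum_iE_i(p_it_i+\gamma z_i).
\]
Therefore
\begin{equation}\label{second}
\sum_iE_i(p_it_i+\gamma z_i)\le\sum_iE_i(\gamma+p_iz_i)\zeta_i^{\gamma-1}.
\end{equation}
Add \eqref{first} and \eqref{second}, and substitute $z_i=t_i\zeta_i$:
\[
\sum_iE_i\Big\{\big[(\gamma-1)\zeta_i^\gamma-\gamma\zeta_i^{\gamma-1}+1\big]+p_it_i(1-\zeta_i)(1-\zeta_i^\gamma)\Big\}\le0.
\]
The term in square brackets is minimized at $\zeta_i=1$, where it is zero. The other term is also nonnegative. So every inequality used above is an equality.

In particular, \eqref{tangent} was applied with $s=z_j$ and the positive weight $p_iE_j$. Hence $z_j=t_i$ for all $i$ and $j$. As $\sum_jp_jz_j=1$, all these numbers equal one, and $(\hat p,\hat u)=(p,u)$.

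\paragraph{Case II: $\gamma=1$.}
Now some agents may be inactive, and \eqref{column} reads $u_j=\kappa_jp_j^2/b_j$. By \eqref{cross} and \eqref{row},
\begin{equation}\label{linear}
\hat p_i\sum_j\hat a_{ij}u_j\le\hat p_i\big[\kappa_i(1+p_i)-E\big],\qquad
p_i\sum_ja_{ij}\hat u_j\le p_i\big[\kappa_i(1+\hat p_i)-\hat E\big].
\end{equation}
Adding all these inequalities gives $\sum_j(\hat b_ju_j+b_j\hat u_j)\le2\sum_j\kappa_jp_j\hat p_j$, that is,
\[
\sum_j\kappa_jb_j\hat b_j\Big(\frac{p_j}{b_j}-\frac{\hat p_j}{\hat b_j}\Big)^2\le0.
\]
Hence $p_j/b_j=\hat p_j/\hat b_j=:\theta_j$ for all $j$, and \eqref{linear} holds with equality.

Let $\xi_j=\hat u_j-u_j=\kappa_j\theta_j(\hat p_j-p_j)$. This has the same sign as $\hat p_j-p_j$, because $\theta_j=0$ implies $p_j=\hat p_j=0$. Subtracting $p_i$ times \eqref{row} from the second equality in \eqref{linear} gives
\[
p_i\sum_ja_{ij}\xi_j=b_i\xi_i-p_i(\hat E-E).
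\]
Summing over all $i$ shows that $\hat E=E$. Summing over $I=\{i:\xi_i>0\}$ then gives
\[
\sum_j\xi_j\sum_{i\in I}p_ia_{ij}=\sum_{j\in I}b_j\xi_j.
\]
Suppose that $\hat p\ne p$. Then $I$ is nonempty, its members have $p_i>0$, and some $\xi_j$ is negative. On the left, the terms with $j\in I$ sum to at most the right side, and the remaining terms have a strictly negative sum. This is a contradiction. So $\hat p=p$, and hence $\hat u=u$. \qed

\subsection*{Proof of Theorem \ref{thm:steep}}

The map $s\mapsto(\max\{\sqrt s-\beta_i,0\})^2$ is convex. The hypothesis therefore makes $s\mapsto C_i(\sqrt s)$ convex if $\alpha_i>0$, and this convexity is immediate if $\alpha_i=0$. Suppose that $\hat y_i>y_i$, and let $\sigma=(\hat C_i-C_i)/(\hat y_i^2-y_i^2)$. Comparing one-sided derivatives with this secant slope gives $A_i\le2y_i\sigma$ and $\hat A_i\ge2\hat y_i\sigma$. Hence
\[
A_i\hat y_i\le\hat A_iy_i.
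\]

Suppose that there are two distinct outcomes, and use the notation of Step III above. Take $i\in J$ with $\hat p_i>1-e_i$. Then $A_i>0$ by \eqref{insideJ}, so $y_i>0$, and
\[
\frac{T\hat p_i}{p_i}=\frac{\hat y_i}{y_i}\le\frac{\hat A_i}{A_i}\le\frac{(1-\hat p_i)\hat H}{Te_iH}<\frac{\hat H}{TH}<\frac{\Lambda}{T}<G.
\]
Thus $\hat p_i<Gp_i\le G(1-e_i)$. Every other member of $J$ has $\hat p_i\le1-e_i<G(1-e_i)$. Summing gives $\hat P<GM$, whereas \eqref{gain} gives $\hat P\ge GM$. This proves uniqueness. Appendix B constructs the games for $\gamma<2$. \qed

\section*{Appendix B: Derivation for Examples}

\subsection*{A Common Construction}

There is one chair, $\ell=k-1$ backbenchers, and $m=n-k\ge1$ identical outsiders. Call the chair and the backbenchers \emph{insiders}. The chair has headstart $1-\varepsilon$ and discount factor $1/(1+\tau_0)$. Each backbencher has headstart $\varepsilon/\ell$. Backbenchers and outsiders have discount factor $\delta=1/(1+\tau)$.

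Consider the following behavior. Insiders exert no effort. Outsiders have equal impacts and total recognition probability $P\in(0,1)$, so $Y=1/(1-P)$. An insider who proposes buys the votes of all other insiders. An outsider buys the votes of the chair and of all backbenchers but one, who is chosen uniformly at random. Define
\[
\Delta=\frac{\varepsilon(1-P)}{P+\ell\tau},\quad\chi=\frac{(1-\varepsilon)(1-P)}{\tau_0},\quad L=\frac1{1+\chi+\ell\Delta},\quad D=\Delta L,\quad H=L+D.
\]
The chair is never excluded, and each backbencher is excluded with probability $P/\ell$. Substitution shows that \eqref{value} holds with price $\chi L$ for the chair, price $D$ for each backbencher, and price $q_o=\delta(PH/m-C_o)$ for each outsider. Here $C_o$ is an outsider's effort cost. The prescribed coalitions are cheapest if
\begin{equation}\label{order}
\chi L<D<q_o.
\end{equation}
An insider's marginal benefit of impact lies in $[0,1]$, because $Y\ge1$. An outsider's marginal benefit is
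\[
\Psi(P)=(1-P)\Big(1-\frac Pm\Big)\frac{1+\Delta}{1+\chi+\ell\Delta}.
\]
By Lemma \ref{lem:char}, we have an equilibrium whenever \eqref{order} holds and the efforts satisfy \eqref{foc}.

\subsection*{Multiplicity in Theorem \ref{thm:quota}}

Let $(n+3)/2<k<n$, so that $\ell-1\ge m+2$. Let $f_i(x)=c_i(x)=x$ for all $i$. Give the insiders bias one, which makes zero effort optimal for them. Give each outsider bias $\alpha$ and headstart $P_0/[m(1-P_0)]$, so that zero effort corresponds to $P=P_0$. For the outsiders, \eqref{foc} holds at $P_0$ if $\Psi(P_0)\le1/\alpha$, and it holds at $P_1>P_0$ if $\Psi(P_1)=1/\alpha$.

It is thus enough to find parameters for which $\Psi'(P_0)>0$ and \eqref{order} holds at $P_0$ with $C_o=0$. We can then take $P_1$ slightly above $P_0$ and set $\alpha=1/\Psi(P_1)$. Since $C_o\to0$ as $P_1\to P_0$, condition \eqref{order} also holds at $P_1$.

Fix $\vartheta\in(\frac{m+1}{m+2},1)$ and put $\varepsilon=\vartheta P_0^2/[m(1-P_0)]$. Consider first the limit $\tau=0$, $\tau_0=\infty$. At $P_0$ we then have $\chi=0$ and $\Delta=\vartheta P_0/m$, so \eqref{order} holds. Moreover,
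\[
\frac{\Psi'(P_0)}{\Psi(P_0)}=-\frac1{1-P_0}-\frac1{m-P_0}+\frac{(\ell-1)\vartheta}{m(1-P_0)(1+\Delta)(1+\ell\Delta)}.
\]
As $P_0\to0$, this tends to $[(\ell-1)\vartheta-(m+1)]/m>0$. Fix $P_0$ small enough that $\Psi'(P_0)>0$ and $\varepsilon<1$. By continuity, these strict inequalities persist for small $\tau>0$ and large finite $\tau_0$.

The two equilibria differ in efforts and recognition probabilities. They also differ in payoffs, which sum to one in the first and to less than one in the second.

\subsection*{Derivation for Example \ref{ex}}

The example is the preceding game with $\ell=10$, $m=1$, $\varepsilon=1/90$, $\tau=1/1000$, $\tau_0=100$, $P_0=1/10$, and $P_1=1/5$. The outsider's bias is $\alpha=1/\Psi(1/5)$. At $P_1$ his impact is $1/4$, so his effort is $(\frac14-\frac19)\Psi(1/5)\approx0.0647$. To four decimals,
\[
\begin{array}{c|ccccc}
P&\Delta&\chi L&D&q_o&\Psi(P)\\ \hline
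1/10&1/11&0.0046&0.0474&0.0568&0.4607\\
1/5&8/189&0.0055&0.0296&0.0808&0.4661
\end{array}
\]
Condition \eqref{order} holds in both rows, and $\Psi(1/10)<\Psi(1/5)$. Both rows are therefore equilibria.

\subsection*{Multiplicity in Theorem \ref{thm:steep}}

Let $f_i(x)=x$ and $c_i(x)=x^\gamma$ with $1\le\gamma<2$, and take $m=1$. Give the insiders bias zero. Give the outsider bias $\alpha$ and no headstart. His impact is $y=P/(1-P)$, and \eqref{foc} reads
\[
\gamma\alpha^{-\gamma}=\Theta(P):=\Psi(P)\Big(\frac{1-P}{P}\Big)^{\gamma-1}.
\]
When this holds, $C_o=y\Psi(P)/\gamma=P(1-P)H/\gamma$, so $q_o\ge\delta P^2H$. Hence \eqref{order} follows from $\chi<\Delta<\delta P^2$.

Fix a compact interval $I\subset(0,1)$ whose interior contains $P^*=1-\gamma/2$. Consider first the limit $\tau=0$, $\tau_0=\infty$. As $\varepsilon\to0$ and $\ell\varepsilon\to\infty$, we have uniformly on $I$
\[
\Delta\to0\qquad\text{and}\qquad\ell\varepsilon\,\Theta(P)\to P^{2-\gamma}(1-P)^\gamma.
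\]
The limit function has its unique maximum at $P^*$. We can therefore fix $\varepsilon$ and $\ell$, and then a small $\tau>0$ and a large finite $\tau_0$, with two properties. First, $\chi<\Delta<\delta P^2$ throughout $I$. Second, $\Theta(P^*)$ exceeds the values of $\Theta$ at both endpoints of $I$.

By continuity, $\Theta$ takes some positive value at two distinct points of $I$. Choose $\alpha$ so that $\gamma\alpha^{-\gamma}$ equals this value. Both points are then equilibria, and their recognition probabilities differ.

\end{document}
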